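\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\erfc{\operatorname{erfc}}

\begin{document}

\title[Hyperterminants, error functions, and the maximum principle]{Hyperterminants, error functions,\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperterminants are the multiple integrals that switch on exponentially small terms in hyperasymptotic expansions. G.~Nemes proved that a hyperterminant of any level, with equal singulants, is uniformly approximated across a Stokes line by an explicit polynomial in complementary error functions. His proof combines an identity conjectured by C.~J.~Howls, the uniform asymptotics of the first-level terminant, a recurrence relation and a chain of auxiliary bounds. In this paper, we give a short, self-contained proof that avoids these ingredients. The generating series of the hyperterminants and that of their approximants obey the same connection formula. Crude estimates therefore control their quotient on both sides of the Stokes line, and the maximum modulus principle controls it in the transition region. We recover the original sectors and error terms, and we allow the exponents to vary independently. A quotient of the same kind yields Howls' identity in a few lines.
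\end{abstract}
\maketitle

\section{Introduction}

When a Stokes line is crossed, an asymptotic expansion may acquire a new, exponentially small contribution. R.~B.~Dingle \cite{Dingle1973} encoded this event in certain integrals, the terminants, and M.~V.~Berry \cite{Berry1989} discovered that, after optimal truncation, the new contribution enters smoothly, with the profile of an error function. F.~W.~J.~Olver \cite{Olver1991} proved the corresponding uniform approximation for the terminant. Repeated re-expansion of the remainder, introduced by Berry and C.~J.~Howls \cite{BerryHowls1990}, leads to the $m$-fold integrals $F^{(m)}$ called hyperterminants, whose basic properties were worked out by A.~B.~Olde Daalhuis \cite{OD1998}.

In a study of the gamma function and its reciprocal, G.~Nemes \cite[Theorem 5.1]{Nemes2022} extended Olver's result to hyperterminants of every level with equal singulants and with exponents $N,\ldots,N,N-n$. The error function is then replaced by a polynomial in $m$ error functions. His argument has three stages. He first proves an identity, conjectured by Howls, which expresses the case $n=0$ through first-level terminants. He then inserts Olver's approximation. Finally, he reaches general $n$ by induction, using a recurrence from \cite{OD1998} together with bounds for the hyperterminants on the principal sheet, beyond it, and at the origin \cite[Lemmata 5.3 and 5.4]{Nemes2022}. Howls, J.~R.~King, Nemes and Olde Daalhuis \cite{HKNOD2024} later treated unequal singulants at level $m=2$. We know of no other proof for general $m$.

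In this paper, we prove Nemes' theorem directly, for all levels and exponents at once. We collect the normalised hyperterminants in one generating series and the proposed approximants in another. A change of sheet multiplies both series by the same factor, so their quotient can be computed on either sheet. On each side of the Stokes line we choose the sheet on which it suffices to estimate the integrand by its modulus. The maximum modulus principle then carries the estimate through the transition region. No integral has to be evaluated asymptotically. Beyond elementary complex analysis, we use only the standard upper bounds \eqref{stirling} and \eqref{erfcbound} for the gamma function and the complementary error function. In particular, we use neither Howls' identity nor Olver's approximation, the latter being recovered as the case $m=1$.

Two of the ideas are borrowed. Cancelling a jump against an explicit local model is the local parametrix technique of P.~Deift and X.~Zhou \cite{DZ1993}. The closest application that we know is due to T.~Kriecherbauer, A.~B.~J.~Kuijlaars, K.~D.~T-R McLaughlin and P.~D.~Miller \cite{KKMM2008}, who subtract an error function from a single Cauchy integral to study the partial sums of $\e^z$. Here the subtraction becomes a division of generating series, which is what accommodates iterated integrals. The auxiliary factor $\theta^2+\delta^2$ in our use of the maximum principle is the Carleman-type factor familiar from D.~J.~Newman's proof of the prime number theorem \cite{Newman1980}.

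Section \ref{section2} defines the hyperterminants and derives their connection formula. Nemes' theorem is stated and proved in Section \ref{section3}. Section \ref{section4}, on which that proof does not depend, gives a brief derivation of Howls' identity, and Section \ref{section5} contains closing comments.

\section{The hyperterminants and their connection formula}\label{section2}

Let $\widehat{\mathbb C}$ denote the Riemann surface of the logarithm, and write $\int_0^{[\alpha]}$ for an integral along the ray of argument $\alpha$. Let $\sigma\in\widehat{\mathbb C}$ and $\Re(N_k)>1$ for $1\le k\le m$. With the conventions of \cite[\S3]{Nemes2022}, the $m$th-level hyperterminant with all singulants equal to $\sigma$ is
\begin{equation}\label{defF}
F^{(m)}(z;N_1,\ldots,N_m;\sigma)=\lim_{\varepsilon\to0^+}\int_0^{[\pi-\arg\sigma_1]}\!\!\cdots\int_0^{[\pi-\arg\sigma_m]}\prod_{k=1}^m\frac{\e^{\sigma_kt_k}t_k^{N_k-1}}{t_{k-1}-t_k}\,\d t_m\cdots\d t_1,
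\end{equation}
where $t_0=z$ and $\sigma_k=\sigma\e^{(m-k)\varepsilon\im}$. This formula applies for $|\arg(\sigma z)|<\pi$, and elsewhere $F^{(m)}$ is defined by analytic continuation. We put $F^{(0)}=1$.

It is convenient to scale out $\sigma$ and to number the integrations from the inside. Set
\[
a_k=N_{m+1-k}-1,\qquad w_k(s)=\e^{-s}s^{a_k}.
\]
Starting from $f_0=1$, define, for any $|\alpha|<\frac\pi2$,
\begin{equation}\label{deff}
f_k(x)=\frac1{2\pi\im}\int_0^{[\alpha]}\frac{w_k(s)f_{k-1}(s)}{x-s}\,\d s,\qquad \alpha-2\pi<\arg x<\alpha.
\end{equation}
The law of cosines gives $|x-s|\ge(|x|+|s|)\left|\sin\frac12(\arg s-\arg x)\right|$, and hence
\begin{equation}\label{crude}
|f_k(x)|\le\frac{\sup_{\arg s=\alpha}|f_{k-1}(s)|}{2\pi\sin\frac12(\alpha-\arg x)}\int_0^{[\alpha]}\frac{|w_k(s)|}{|x|+|s|}\,|\d s|.
\end{equation}
Since $\Re(a_k)>0$, the last integral is bounded in $x$ and tends to $0$ as $x\to\infty$. By Cauchy's theorem, a change of $\alpha$ merely continues $f_k$ analytically. Thus, successively for $k=1,\ldots,m$, the function $f_k$ is analytic in $-\frac{5\pi}2<\arg x<\frac\pi2$, and in every closed subsector it is bounded and vanishes at infinity.

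Now let $|\arg x|<\frac\pi2$. The integral in \eqref{deff} represents $f_k(x)$ if $\alpha>\arg x$, and it represents $f_k(x\e^{-2\pi\im})$ if $\alpha<\arg x$. Taking the residue at $s=x$, we obtain the known connection formula (cf. \cite[Eq. (2.6)]{OD1998})
\begin{equation}\label{conn}
f_k(x\e^{-2\pi\im})=f_k(x)-w_k(x)f_{k-1}(x).
\end{equation}
It continues each $f_k$ to the whole of $\widehat{\mathbb C}$.

Finally, substitute $t_k=\e^{\pi\im}s_k/\sigma$ in \eqref{defF}. The contours become the rays $\arg s_k=-(m-k)\varepsilon$. For small $\varepsilon$ they can be turned, beginning with the last and without crossing a pole, to fixed positions $0=\arg s_1<\cdots<\arg s_m<\frac\pi4$. Letting $\varepsilon\to0^+$ by dominated convergence, we find that
\begin{equation}\label{Ff}
F^{(m)}(z;N_1,\ldots,N_m;\sigma)=(2\pi\im)^m\left(\e^{\pi\im}/\sigma\right)^{a_1+\cdots+a_m}f_m(x),\qquad x=\sigma z\e^{-\pi\im}.
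\end{equation}
Our object of study is the normalised hyperterminant
\begin{equation}\label{normal}
\mathcal F(z):=\frac{\e^{-m\sigma z}}{(2\pi\im)^mz^{N_1+\cdots+N_m-m}}F^{(m)}(z;N_1,\ldots,N_m;\sigma)=\frac{f_m(x)}{w_1(x)\cdots w_m(x)}.
\end{equation}

\section{Uniform approximation by complementary error functions}\label{section3}

Following Olver \cite{Olver1991}, let $c(\varphi)$ be the function, analytic along $-\pi<\varphi<3\pi$, that is determined by
\[
\tfrac12c^2(\varphi)=1+\im(\varphi-\pi)-\e^{\im(\varphi-\pi)},\qquad c(\varphi)\sim\pi-\varphi\quad\text{as }\varphi\to\pi.
\]
A sum over $\pi(m)$ extends over the non-negative integers $k_1,\ldots,k_m$ with $k_1+2k_2+\cdots+mk_m=m$.

\begin{theorem}\label{main}
Fix a positive integer $m$ and a number $\delta>0$. For $\sigma,z\in\widehat{\mathbb C}$ write $r=|\sigma z|$ and $\varphi=\arg(\sigma z)$, and let $N_k=r+\rho_k$ for $1\le k\le m$. Then, as $r\to+\infty$,
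\begin{multline}\label{main1}
\mathcal F(z)=\sum_{\pi(m)}\prod_{j=1}^m\frac1{(2j)^{k_j}k_j!}\erfc^{k_j}\Big(c(\varphi)\sqrt{\tfrac j2r}\Big)\\
+\begin{cases}
\O\big(r^{-1/2}\big|\e^{-\frac m2rc^2(\varphi)}\big|\big)&\text{if }\;-\pi+\delta\le\varphi\le\pi,\\[0.3em]
\O\big(r^{-1/2}\big|\e^{-\frac12rc^2(\varphi)}\big|\big)&\text{if }\;\pi<\varphi\le3\pi-\delta,
\end{cases}
\end{multline}
and
\begin{multline}\label{main2}
\e^{-2\pi\im(N_1+\cdots+N_m)}\mathcal F(z)=\sum_{\pi(m)}\prod_{j=1}^m\frac{(-1)^{k_j}}{(2j)^{k_j}k_j!}\erfc^{k_j}\Big(\overline{c(-\varphi)}\sqrt{\tfrac j2r}\Big)\\
+\begin{cases}
\O\big(r^{-1/2}\big|\e^{-\frac m2rc^2(-\varphi)}\big|\big)&\text{if }\;-\pi\le\varphi\le\pi-\delta,\\[0.3em]
\O\big(r^{-1/2}\big|\e^{-\frac12rc^2(-\varphi)}\big|\big)&\text{if }\;-3\pi+\delta\le\varphi<-\pi.
\end{cases}
\end{multline}
The estimates are uniform in $\sigma$, in $\varphi$, and in bounded real $\rho_1,\ldots,\rho_m$.
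\end{theorem}

\begin{remark}
The choice $N_1=\cdots=N_{m-1}=N=r+\rho$ and $N_m=N-n$, with $n$ a fixed non-negative integer, gives exactly \cite[Theorem 5.1]{Nemes2022}.
\end{remark}

We quote two standard estimates. By Stirling's formula \cite[Eq. 5.11.3]{DLMF},
\begin{equation}\label{stirling}
\Gamma(a)=\O\big(\e^{-r}r^{a-1/2}\big)\qquad\text{as $r\to+\infty$ with $a-r$ real and bounded}.
\end{equation}
By the asymptotic expansion of the entire function $\erfc$ \cite[Eq. 7.12.1]{DLMF},
\begin{equation}\label{erfcbound}
\erfc(\zeta)=\O\bigg(\frac{|\e^{-\zeta^2}|}{1+|\zeta|}\bigg)\qquad\text{throughout any fixed sector }|\arg\zeta|\le\beta<\tfrac{3\pi}4.
\end{equation}

We now regard $r$ and the $N_k$ as parameters and let the angular variable become complex. Put
\[
x=r\e^{\im\theta},\qquad\gamma=\gamma(\theta)=c(\pi+\theta),\qquad q=\e^{-\frac12r\gamma^2}=\e^{-r(1+\im\theta-\e^{\im\theta})},
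\]
where $\arg x=\Re\theta$. The function $-\gamma/\theta$ is analytic at $\theta=0$ and equals $1$ there. For real $\theta$ with $0<|\theta|<2\pi$, its square has the positive real part $2(1-\cos\theta)/\theta^2$. Decreasing $\delta$ only strengthens the theorem, so we may assume that $\delta<1$ and that $-\gamma/\theta$ is analytic, with
\begin{equation}\label{gamma}
-\gamma/\theta\neq0\quad\text{ and }\quad|\arg(-\gamma/\theta)|<\tfrac\pi4,
\end{equation}
on the compact set
\[
K=D\cup[-2\pi+\delta,2\pi-\delta],\qquad D=\{\theta\in\mathbb C:|\theta|\le\delta\}.
\]
On $K$ we consider $H_0=\widetilde H_0=1$ and, for $1\le k\le m$, the following analytic functions of $\theta$:
\begin{align*}
H_k&=\frac{f_k(x)}{w_1(x)\cdots w_k(x)},&E_k&=\tfrac12\erfc\Big(\gamma\sqrt{\tfrac k2r}\Big),\\
\widetilde H_k&=\frac{f_k(x\e^{-2\pi\im})}{w_1(x)\cdots w_k(x)},&\widetilde E_k&=-\tfrac12\erfc\Big(-\gamma\sqrt{\tfrac k2r}\Big).
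\end{align*}
From here on, implied constants depend only on $m$, $\delta$ and a bound for the $|\rho_k|$.

\begin{lemma}\label{lemma}
Let $1\le k\le m$ and $\theta\in K$, and let $r$ be large. If $\Re\theta<0$, then
\begin{equation}\label{bounds}
H_k,\;E_k=\O\bigg(\frac{|q|^k}{\sqrt r\,|\Re\theta|}\bigg)\qquad\text{and}\qquad E_k=\O(|q|^k).
\end{equation}
If $\Re\theta>0$, the same estimates hold for $\widetilde H_k$ and $\widetilde E_k$.
\end{lemma}

\begin{proof}
Since $K$ is compact, \eqref{gamma} shows that $|\gamma|$ is at least a positive constant times $|\theta|$. It also shows that $\gamma$ (if $\Re\theta<0$) or $-\gamma$ (if $\Re\theta>0$) lies in a fixed sector $|\arg\zeta|\le\beta<\frac{3\pi}4$. The claims about $E_k$ and $\widetilde E_k$ therefore follow from \eqref{erfcbound}.

Let $y=x$ if $\Re\theta<0$ and $y=x\e^{-2\pi\im}$ if $\Re\theta>0$, so that $-2\pi<\arg y<0$. Apply \eqref{crude} to $f_k,f_{k-1},\ldots,f_1$ in turn, using the angle $\alpha_j=(k-j)r^{-1/2}$ for $f_j$ and replacing the denominator in the integral by $|s|$. This gives
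\[
|f_k(y)|\le\frac1{\left|\sin\left(\frac12\Re\theta\right)\right|\sin^{k-1}\left(\frac12r^{-1/2}\right)}\prod_{j=1}^k\frac{\Gamma(a_j)}{2\pi(\cos\alpha_j)^{a_j}}=\O\bigg(\frac{w_1(r)\cdots w_k(r)}{\sqrt r\,|\Re\theta|}\bigg),
\]
because $\cos\alpha_j=1+\O(r^{-1})$ and, by \eqref{stirling}, $\Gamma(a_j)=\O(r^{-1/2}w_j(r))$. It remains to note that $w_j(r)/w_j(x)=q\,\e^{\im(r-a_j)\theta}=\O(|q|)$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work with formal power series in $\lambda$, modulo $\lambda^{m+1}$. Let
\[
H=\sum_{k=0}^mH_k\lambda^k,\qquad Y=\sum_{k=0}^mY_k\lambda^k=\exp\bigg(\sum_{j=1}^m\frac{E_j}j\lambda^j\bigg),
\]
and form $\widetilde H$ and $\widetilde Y$ from $\widetilde H_k$ and $\widetilde E_j$ in the same way. By \eqref{conn} we have $\widetilde H_k=H_k-H_{k-1}$, and $\erfc(\zeta)+\erfc(-\zeta)=2$ gives $\widetilde E_j=E_j-1$. Hence $\widetilde H=(1-\lambda)H$ and $\widetilde Y=(1-\lambda)Y$, and so
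\begin{equation}\label{quotient}
\frac HY=\frac{\widetilde H}{\widetilde Y}=:1+\sum_{k=1}^mQ_k\lambda^k.
\end{equation}

The first quotient expresses $Q_k$ as a fixed linear combination of products $H_{j_0}E_{j_1}\cdots E_{j_p}$ with $j_0+\cdots+j_p=k$. In particular, $Q_k$ is analytic on $K$. For $\Re\theta<0$, apply the first estimate in \eqref{bounds} to $H_{j_0}$, or to $E_{j_1}$ if $j_0=0$, and apply the second to the remaining error functions. For $\Re\theta>0$, do the same with the second quotient in \eqref{quotient}. Thus
\begin{equation}\label{Qouter}
Q_k=\O\bigg(\frac{|q|^k}{\sqrt r\,|\Re\theta|}\bigg),\qquad\theta\in K,\quad\Re\theta\ne0.
\end{equation}

On the circle $|\theta|=\delta$ we have $|\theta^2+\delta^2|=|\theta(\theta+\overline\theta)|=2\delta|\Re\theta|$. The analytic function
\[
(\theta^2+\delta^2)\,q^{-k}Q_k
\]
is therefore $\O(r^{-1/2})$ on this circle, at $\theta=\pm\im\delta$ by continuity. By the maximum modulus principle, it is $\O(r^{-1/2})$ throughout $D$. Using this for $-\delta\le\theta\le\delta$, and \eqref{Qouter} for the other real $\theta$, we obtain
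\begin{equation}\label{Qfinal}
Q_k=\O\big(r^{-1/2}|q|^k\big),\qquad-2\pi+\delta\le\theta\le2\pi-\delta.
\end{equation}

Let $\theta$ lie in this interval, so that $|q|=\e^{-r(1-\cos\theta)}\le1$. By Lemma \ref{lemma} and continuity, $E_j=\O(|q|^j)$ for $\theta\le0$, while $E_j=1+\widetilde E_j=\O(1)$ for $\theta>0$. Accordingly, $Y_k$ is $\O(|q|^k)$ in the first case and $\O(1)$ in the second. Now \eqref{quotient} and \eqref{Qfinal} give
\begin{equation}\label{final}
H_m-Y_m=\sum_{k=1}^mQ_kY_{m-k}=\begin{cases}\O\big(r^{-1/2}|q|^m\big)&\text{if }\;\theta\le0,\\[0.2em]\O\big(r^{-1/2}|q|\big)&\text{if }\;\theta>0.\end{cases}
\end{equation}
Likewise, $\widetilde E_j=\O(|q|^j)$ for $\theta\ge0$ and $\widetilde E_j=E_j-1=\O(1)$ for $\theta<0$, whence
\begin{equation}\label{finaltilde}
\widetilde H_m-\widetilde Y_m=\sum_{k=1}^mQ_k\widetilde Y_{m-k}=\begin{cases}\O\big(r^{-1/2}|q|^m\big)&\text{if }\;\theta\ge0,\\[0.2em]\O\big(r^{-1/2}|q|\big)&\text{if }\;\theta<0.\end{cases}
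\end{equation}

These are the two assertions of the theorem. Indeed, expanding the exponential yields
\[
Y_m=\sum_{\pi(m)}\prod_{j=1}^m\frac{E_j^{k_j}}{j^{k_j}k_j!},
\]
and the same formula holds with tildes. For $\theta=\varphi-\pi$ we have $\gamma=c(\varphi)$ and, by \eqref{normal}, $H_m=\mathcal F(z)$. Thus \eqref{final} is \eqref{main1}. For $\theta=\varphi+\pi$ we have $x\e^{-2\pi\im}=\sigma z\e^{-\pi\im}$ and $w_j(x)=\e^{2\pi\im a_j}w_j(x\e^{-2\pi\im})$, so that $\widetilde H_m=\e^{-2\pi\im(N_1+\cdots+N_m)}\mathcal F(z)$. Moreover,
\[
\overline{c(-\varphi)}=\overline{\gamma(-\theta)}=-\gamma(\theta),
\]
since the last two expressions are real-analytic in $\theta$, have the same square, and behave like $\theta$ at the origin. In particular $|q|=\big|\e^{-\frac12rc^2(-\varphi)}\big|$, and \eqref{finaltilde} is \eqref{main2}.
\end{proof}

\section{Howls' identity}\label{section4}

When all the exponents coincide, first-level terminants can take the place of the error functions, and the quotient is then exactly $1$. This gives Howls' identity, first proved in \cite[Theorem 4.1]{Nemes2022}. A remark there already notes that Liouville's theorem can be used to complete the inductive proof. Passing to the quotient removes the induction and the manipulation of Bell polynomials.

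\begin{theorem}
If $\Re(N)>1$ and $\sigma,z\in\widehat{\mathbb C}$, then, as formal power series in $\lambda$,
\[
\sum_{m=0}^\infty F^{(m)}(z;N,\ldots,N;\sigma)\lambda^m=\exp\bigg(\sum_{j=1}^\infty\frac{(2\pi\im)^{j-1}}jF^{(1)}(z;jN-j+1;j\sigma)\lambda^j\bigg).
\]
\end{theorem}

\begin{proof}
Take every $w_k$ in \eqref{deff} equal to $w(s)=\e^{-s}s^{N-1}$, and define $g_j$ like $f_1$ but with $w^j$ in place of $w$. As in \eqref{conn}, $g_j(x\e^{-2\pi\im})=g_j(x)-w^j(x)$. Hence replacing $x$ by $x\e^{-2\pi\im}$ multiplies each of the series
\[
A=\sum_{k=0}^\infty f_k(x)\lambda^k,\qquad B=\exp\bigg(\sum_{j=1}^\infty\frac{g_j(x)}j\lambda^j\bigg)
\]
by $1-\lambda w(x)$. The coefficients of $A/B-1$ are therefore single-valued and analytic on $\mathbb C\setminus\{0\}$. They are polynomials without constant term in the $f_k$ and $g_k$ with $k\ge1$. By \eqref{crude}, which applies equally to $g_k$, these functions are bounded and vanish at infinity in $-2\pi\le\arg x\le0$. So each coefficient has a removable singularity at the origin, and is zero by Liouville's theorem. Thus $A=B$.

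With $x=\sigma z\e^{-\pi\im}$, the substitution $t_1=\e^{\pi\im}s/\sigma$ shows that
\[
F^{(1)}(z;jN-j+1;j\sigma)=2\pi\im\left(\e^{\pi\im}/\sigma\right)^{j(N-1)}g_j(x).
\]
In view of \eqref{Ff}, the identity follows on replacing $\lambda$ by $2\pi\im(\e^{\pi\im}/\sigma)^{N-1}\lambda$ in $A=B$.
\end{proof}

\begin{remark}
The relation $A=B$ has the form of F.~Spitzer's identity \cite{Spitzer1956}, in the operator version due to G.~Baxter \cite{Baxter1960}, with the Cauchy integral as the operator. The argument above is the classical Wiener--Hopf factorisation proof of such identities.
\end{remark}

\section{Conclusions}\label{section5}

We have derived the smoothing law for hyperterminants with equal singulants from their connection formula and a bound on the modulus of the integrand. The proof also explains the shape of the answer. The series $\exp\big(\sum_jE_j\lambda^j/j\big)$ acquires the factor $1-\lambda$ on a change of sheet, and its coefficients have the correct size on either side of the Stokes line. By the maximum principle, these properties determine it to within the stated error. Bounded changes of the exponents affect neither property, which is why no induction on the last exponent is required.

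The equality of the singulants is used in Lemma \ref{lemma}: every integration contributes the same factor $q$, so that the estimates survive multiplication and division of the series. We have not treated singulants of different moduli or directions. For these, at the second level, we refer to \cite{HKNOD2024} and \cite[Proposition 5.2]{Nemes2022}.

\end{document}
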